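\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Critical extinction for a stochastic Lotka-Volterra type system:}
\medskip
\centerline{\Large\bf a counterexample and a complete classification}

\bigskip\bigskip

{\narrower{\narrower
\noindent{\bf Abstract.}
We study two continuous-state nonlinear branching processes $X$ and $Y$, where $X$ tends to $0$ without reaching it and suppresses $Y$. Ren, Xiong, Yang and Zhou conjectured that, at a critical exponent, an explicit inequality between the coefficients allows $Y$ to stay positive forever with positive probability. We disprove this conjecture and determine how weak the noise must be for its conclusion to hold. The answer consists of a threshold on an iterated logarithmic scale, with an explicit constant, and an integral test for the jumps of $X$. For power function coefficients and stable jumps we give a necessary and sufficient condition for almost sure extinction of $Y$, with no parameter values excluded. It also allows $Y$ to suppress $X$, and so settles the critical cases left open by Xiong, Yang and Zhou.
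\par}\par}

\section{Introduction and main results}

\subsection{Background, model and method}

Stochastic Lotka-Volterra systems describe competing populations whose sizes fluctuate at random. Much of their theory concerns long-run coexistence; see Cattiaux and M\'el\'eard \cite{CM} and Hening and Nguyen \cite{HN}. When a population does tend to zero, a finer question arises. It may reach zero at a finite time (extinction), or remain positive at all times (extinguishing). Grey \cite{Grey} decided between the two for continuous-state branching processes. Criteria for nonlinear branching were obtained by Li et al.\ \cite{LYZ} and Ma et al.\ \cite{MYZ}.

We consider this question for the system
\begin{equation}\label{sde}
\left\{\begin{aligned}
X_t&=X_0-\int_0^t[a_1(X_s)+X_sh(X_s,Y_s)]\dd s+\int_0^ta_2(X_s)^{1/2}\dd B_s\\
&\qquad+\int_0^t\int_0^\infty\int_0^{a_3(X_{s-})}z\tilde M(\dd s,\dd z,\dd u),\\
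Y_t&=Y_0-\int_0^t[b_1(Y_s)+\theta(Y_s)\kappa(X_s)]\dd s+\int_0^tb_2(Y_s)^{1/2}\dd W_s\\
&\qquad+\int_0^t\int_0^\infty\int_0^{b_3(Y_{s-})}z\tilde N(\dd s,\dd z,\dd u).
\end{aligned}\right.
\end{equation}
Here $B,W$ are Brownian motions, and $\tilde M,\tilde N$ are compensated Poisson random measures with intensities $\dd s\,\mu(\dd z)\dd u$ and $\dd s\,\nu(\dd z)\dd u$. The four noises are independent, and $\mu,\nu$ are nonzero measures on $(0,\infty)$ that integrate $z\wedge z^2$. Let $\tau_0$ be the time at which $Y$ hits $0$.

Ren et al.\ \cite{RXYZ} introduced \eqref{sde} with $h\equiv0$. Suppose that $\theta(u)$ and $\kappa(u)$ behave like $\eta u^\theta$ and $u^\kappa$ near $0$, where $0\le\theta<1$. Suppose also that, without interaction, $\ln X$ and $\ln Y$ would decrease at mean rates close to $aX^p$ and $bY^q$. They proved that $\PP\{\tau_0<\infty\}=1$ if $p>q\kappa/(q+1-\theta)$, and that $\PP\{\tau_0<\infty\}<1$ if $p<q\kappa/(q+1-\theta)$. In the critical case $p=q\kappa/(q+1-\theta)>0$ they considered the inequality
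\begin{equation}\label{conj}
\frac{ap}{q(q+1-\theta)}>\Big(\frac b{1-\theta}\Big)^{\frac{1-\theta}{q+1-\theta}}\Big(\frac\eta q\Big)^{\frac q{q+1-\theta}}.
\end{equation}
They showed that extinction is almost sure under the opposite strict inequality, and conjectured in \cite[Conjecture 1.11]{RXYZ} that \eqref{conj} implies $\PP\{\tau_0<\infty\}<1$.

Xiong et al.\ \cite{XYZ} extended the noncritical results to two-way competition with power function coefficients, and posed the remaining critical cases as an open problem \cite[Remark 1.5(ii)]{XYZ}. Mutually enhancing populations are studied in \cite{XYZ2}. Ji et al.\ \cite{JXXY} treat a predator-prey version. For multiplicative coefficients, where $p=q=0$, they prove almost sure extinction in the borderline case $b/a=\kappa/(1-\theta)$. None of these works decides the conjecture.

We show that the conjecture is false. Theorems \ref{T1} and \ref{T2} identify the missing hypothesis, which is a quantitative bound on the noise. Theorem \ref{T3} gives the complete answer for power function coefficients, including the problem of \cite{XYZ}.

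Following \cite{RXYZ}, we use Foster-Lyapunov arguments for a ratio $Y/X^\beta$. On the Lamperti type clock $\int_0^tX_s^p\dd s$ (cf.\ \cite{Lam}), the logarithm of this ratio moves in a force field $f$, and \eqref{conj} says that this field has a potential well. The population $Y$ survives if the ratio stays in the well. At the critical exponent the noise need not fade on the new clock, and this is why the conjecture fails.

When the noise fades slowly, the problem resembles simulated annealing. Logarithmic thresholds in that setting go back to Chiang et al.\ \cite{CHS} and Hajek \cite{Haj}, and polynomial thresholds for heavy-tailed jumps were found by Pavlyukevich \cite{Pav}. Our constant is a quasi-potential in the sense of Freidlin and Wentzell \cite{FW}. Equality in \eqref{conj} produces a touchpoint like those studied by Pemantle \cite{Pem}. These analogies suggested the statements, but the proofs use no results from those works.

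The results are stated in Section 1.2. Section 2 contains the criteria on which the proofs rest, and the theorems are proved in Section 3.

\subsection{Main results}

For $u>0$ put $\Sigma_1(u):=a_2(u)/(2u^2)$ and $\Sigma_2(u):=b_2(u)/(2u^2)$. Let $\Pi_1(u,\dd j)$ and $\Pi_2(u,\dd j)$ be the images of $a_3(u)\mu(\dd z)$ and $b_3(u)\nu(\dd z)$ under $z\mapsto j=\ln(1+z/u)$. These are the jump measures of $\ln X$ and $\ln Y$. Define
\begin{gather*}
N_i(u):=\Sigma_i(u)+\int(\e^j-1-j)\Pi_i(u,\dd j),\qquad i=1,2,\\
G_1(u):=a_1(u)/u+N_1(u),\qquad G_2(u):=b_1(u)/u+N_2(u).
\end{gather*}
The functions $G_i$ are called $G_{i,0}$ in \cite{RXYZ}, and $N_i$ is the part of $G_i$ that is due to noise. We always assume the following.
\begin{itemize}
\item[(C1)] The coefficients $a_i(\cdot),b_i(\cdot),\theta(\cdot),\kappa(\cdot),h(\cdot,\cdot)$ are nonnegative, Borel and bounded on bounded sets.
\item[(C2)] $G_1$ and $G_2$ are bounded on bounded subsets of $(0,\infty)$.
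\item[(C3)] $a_2(\cdot)+a_3(\cdot)$ and $b_2(\cdot)+b_3(\cdot)$ are bounded away from $0$ on compact subsets of $(0,\infty)$.
\end{itemize}
Let $\zeta_k$ be the exit time of $(X,Y)$ from $[1/k,k]^2$. As in \cite{RXYZ,XYZ}, a solution satisfies \eqref{sde} up to each $\zeta_k$ and is frozen at $\zeta:=\lim_k\zeta_k$. We assume that there is a unique solution, with the strong Markov property, from each point of $(0,\infty)^2$. This holds for locally Lipschitz coefficients; see the appendix of \cite{RXYZ}. All our conclusions hold for every such initial point.

Given exponents $\theta\in[0,1)$, $\kappa>0$ and $q\ge0$, write
\[
\gamma:=1-\theta,\qquad\beta:=\frac{\kappa}{q+\gamma},\qquad m:=\beta q.
\]
Thus $m$ is the critical value of $p$.

\begin{condition}\label{cond}
We have $h\equiv0$, $a,b,\eta,q>0$ and $p=m$. Moreover, one of the following holds as $u\to0$.
\begin{itemize}
\item[\rm(i)] $G_1(u)\le(a+o(1))u^p$, $(b-o(1))u^q\le G_2(u)=O(u^q)$, $\theta(u)\ge(\eta-o(1))u^\theta$ and $\kappa(u)\ge(1-o(1))u^\kappa$.
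\item[\rm(ii)] $G_1(u)\ge(a-o(1))u^p$, $G_2(u)\le(b+o(1))u^q$, $\theta(u)\le(\eta+o(1))u^\theta$ and $\kappa(u)\le(1+o(1))u^\kappa$.
\end{itemize}
\end{condition}

Under this condition put
\begin{equation}\label{f}
f(v):=\beta a-b\e^{qv}-\eta\e^{-\gamma v},\qquad v\in\R.
\end{equation}
Computing the maximum shows that \eqref{conj} is equivalent to $\max f>0$. To measure the noise, let $\ell(u):=\ln\ln(1/u)$ and
\[
\Psi(u,\lambda):=\lambda\Sigma_2(u)+\frac1\lambda\int(\e^{-\lambda j}-1+\lambda j)\Pi_2(u,\dd j),\qquad\lambda>0.
\]
Define, with values in $[0,\infty]$,
\[
\underline\sigma:=\liminf_{u\to0}u^{-p}\ell(u)\Sigma_1(u),\qquad
\underline\psi(\lambda):=\liminf_{u\to0}u^{-q}\Psi(u,\lambda\ell(u)).
\]
Let $\overline\sigma$ and $\overline\psi$ be the corresponding upper limits. Finally set
\[
\mathcal R(\sigma,\psi):=\big\{(v,\lambda)\in\R\times(0,\infty):\ \beta^2\sigma\lambda+\e^{qv}\psi(\lambda)\le f(v)\big\}.
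\]
The area of this region is the cost of leaving the well. Our first theorem gives two ways in which noise forces extinction.

\begin{theorem}\label{T1}
Suppose that Condition \ref{cond}(i) and one of the following hold.
\begin{itemize}
\item[\rm(a)] $\mathcal R(\underline\sigma,\underline\psi)$ is bounded and has area less than $1$.
\item[\rm(b)] For every $k>0$ there is a nondecreasing $\varepsilon:(0,1]\to[0,\infty)$ with $\int_0^1\varepsilon(u)u^{-1}\dd u=\infty$ such that $\Pi_1(u,(k,\infty))\ge u^p\varepsilon(u)$ for small $u$.
\end{itemize}
Then $\PP\{\tau_0<\infty\}=1$.
\end{theorem}

If $\underline\sigma=\infty$ or $\underline\psi\equiv\infty$, the region is empty. Then (a) holds whatever the values of $a$, $b$ and $\eta$. The next theorem is the corrected form of the conjecture.

\begin{theorem}\label{T2}
Suppose that Condition \ref{cond}(ii) holds and that $\mathcal R(\overline\sigma,\overline\psi)$ has area greater than $1$. Suppose also that there is a nondecreasing $\varepsilon:(0,1]\to[0,\infty)$ with $\int_0^1\varepsilon(u)u^{-1}\dd u<\infty$ such that $\int(1\wedge j^2)\Pi_1(u,\dd j)\le u^p\varepsilon(u)$ for small $u$. Then $\PP\{\tau_0<\infty\}<1$.
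\end{theorem}

Under \eqref{conj} the area is infinite when $\overline\sigma=0$ and $\overline\psi\equiv0$. Since $\Psi(u,\lambda)\le\lambda N_2(u)$, the conjecture therefore becomes true if one adds, for instance, that $N_1(u)=O(u^p/\ln^2u)$ and $N_2(u)=o(u^q/\ell(u))$.

In the rest of this section $\mu$ and $\nu$ are stable. For $\alpha_1,\alpha_2\in(1,2)$ we take $\mu=\mu_{\alpha_1}$ and $\nu=\mu_{\alpha_2}$, where
\[
\mu_\alpha(\dd z):=\frac{\alpha(\alpha-1)}{\Gamma(\alpha)\Gamma(2-\alpha)}z^{-1-\alpha}\dd z.
\]
Then $\int(\e^{-tz}-1+tz)\mu_\alpha(\dd z)=t^\alpha/\Gamma(\alpha)$. Integrating in $t$ against a gamma density gives
\[
\int[(1+z)^{-\lambda}-1+\lambda z]\mu_\alpha(\dd z)=\frac{\Gamma(\alpha+\lambda)}{\Gamma(\alpha)\Gamma(\lambda)}.
\]
Dividing by $\lambda$ and letting $\lambda\to0$ gives $\int[z-\ln(1+z)]\mu_\alpha(\dd z)=1$. Hence
\begin{equation}\label{Psi}
\Psi(u,\lambda)=\lambda\Sigma_2(u)+b_3(u)u^{-\alpha_2}\Big[\frac{\Gamma(\alpha_2+\lambda)}{\Gamma(\alpha_2)\Gamma(1+\lambda)}-1\Big].
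\end{equation}

\begin{example}\label{ex1}
Assume \eqref{conj} and both parts of Condition \ref{cond}. Let $a_3(u)=u^{p+\alpha_1}\varepsilon(u)$ on $(0,1]$ with $\varepsilon$ nondecreasing. Suppose that, as $u\to0$,
\[
\frac{\ell(u)a_2(u)}{2u^{p+2}}\to\sigma_1,\qquad
\frac{\ell(u)b_2(u)}{2u^{q+2}}\to\sigma_2,\qquad
\frac{\ell(u)^{\alpha_2-1}b_3(u)}{\Gamma(\alpha_2)u^{q+\alpha_2}}\to\sigma_3,
\]
with $\sigma_i\in[0,\infty]$. By \eqref{Psi}, both $\underline\psi$ and $\overline\psi$ equal $\psi(\lambda)=\sigma_2\lambda+\sigma_3\lambda^{\alpha_2-1}$. Let $I$ be the area of $\mathcal R(\sigma_1,\psi)$. For instance,
\[
I=\int_\R\frac{f(v)^+}{\beta^2\sigma_1+\sigma_2\e^{qv}}\,\dd v\qquad\text{when }\sigma_3=0.
\]
If $I\neq1$, Theorems \ref{T1} and \ref{T2} give
\[
\PP\{\tau_0<\infty\}<1\quad\Longleftrightarrow\quad I>1\ \text{ and }\ \int_0^1\frac{\varepsilon(u)}u\,\dd u<\infty.
\]
\end{example}

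We now turn to power function coefficients. Let
\begin{equation}\label{pow}
\begin{gathered}
a_1(u)=a_1u^{p_1+1},\quad a_2(u)=2a_2u^{p_2+2},\quad a_3(u)=a_3u^{p_3+\alpha_1},\\
b_1(u)=b_1u^{q_1+1},\quad b_2(u)=2b_2u^{q_2+2},\quad b_3(u)=b_3u^{q_3+\alpha_2},\\
\theta(u)=\eta u^\theta,\quad\kappa(u)=u^\kappa,\quad h(x,y)=\eta_1x^{\theta_1-1}y^{\kappa_1}.
\end{gathered}
\end{equation}
Here $a_i,b_i,p_i,q_i,\theta,\eta_1\ge0$, $\eta,\kappa,\kappa_1>0$, $\theta_1\ge1$, $a_2+a_3>0$ and $b_2+b_3>0$. Up to normalization, the case $\eta_1=0$ is \cite[Example 1.12]{RXYZ}, and the case $\eta_1>0$ is the system of \cite[Theorems 1.3 and 1.4]{XYZ}. It is known that $\PP\{\tau_0<\infty\}=0$ if $\theta\ge1$ and that $\PP\{\tau_0<\infty\}>0$ if $\theta<1$; see \cite[Example 1.12]{RXYZ} and \cite[Theorem 1.2]{XYZ}. It remains to decide when this probability equals one.

We have $G_1(u)=\sum_ia_iu^{p_i}$ and $G_2(u)=\sum_ib_iu^{q_i}$. Let $au^p$ and $bu^q$ be their leading terms at $0$. Let
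\[
p':=\min\{p_i:i\in\{2,3\},\,a_i>0\}\ge p,\qquad q':=\min\{q_i:i\in\{2,3\},\,b_i>0\}\ge q
\]
be the leading exponents of $N_1$ and $N_2$. Put $r:=\theta_1-1+\beta\kappa_1$ if $\eta_1>0$, and $r:=\infty$ if $\eta_1=0$. When $p\wedge r\ge m$ we extend \eqref{f} by setting
\begin{equation}\label{f2}
f(v):=\beta a1_{\{p=m\}}+\beta\eta_11_{\{r=m\}}\e^{\kappa_1v}-b\e^{qv}-\eta\e^{-\gamma v}.
\end{equation}

\begin{theorem}\label{T3}
Assume \eqref{pow} with $0\le\theta<1$. Then $\PP\{\tau_0<\infty\}<1$ if and only if one of the following holds:
\begin{itemize}
\item[\rm(a)] $p\wedge r<m$;
\item[\rm(b)] $p=q=0$ and $\beta a>b$;
\item[\rm(c)] $\theta_1=1$, $\kappa_1=q$ and $\beta\eta_1>b$;
\item[\rm(d)] $\theta_1=1$, $\kappa_1=q$, $\beta\eta_1=b$, $p=m$ and $q'>q$;
\item[\rm(e)] $p\wedge r=m$, $p'>m$, $q'>q$, and $f(v)\ge0$ for some $v\in\R$.
\end{itemize}
\end{theorem}

The sufficiency of (a)--(c) is due to \cite{RXYZ,XYZ}. Those papers also prove almost sure extinction when $p\wedge r>m$, when $p=q=0$ and $\beta a<b$, and when $\eta_1=0$, $p=m>0$ and $\max f<0$. Theorem \ref{T3} decides all the other cases.

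In particular, let $\eta_1=0$ and $p=m>0$, the setting of the conjecture. Then $Y$ survives with positive probability exactly when $p'>p$, $q'>q$, and \eqref{conj} holds with ``$\ge$'' in place of ``$>$''.

\begin{example}\label{ex2}
For $a>2$ consider
\[
\dd X_t=-(a-1)X_t^2\dd t+\sqrt2X_t^{3/2}\dd B_t,\qquad
\dd Y_t=-X_t^2\dd t+\sqrt2Y_t^{3/2}\dd W_t.
\]
Here $G_1(u)=au$, $G_2(u)=u$, $\theta(u)=1$ and $\kappa(u)=u^2$. So $p=q=b=\eta=1$, $\theta=0$, $\kappa=2$ and $m=p$, and \eqref{conj} reads $a/2>1$. The coefficients are locally Lipschitz and $b_3\equiv0$, so every hypothesis of \cite[Conjecture 1.11]{RXYZ} is satisfied. But $p'=p$, and Theorem \ref{T3} gives $\PP\{\tau_0<\infty\}=1$. This also follows from Theorem \ref{T1}(a), since $\underline\sigma=\infty$.
\end{example}

\begin{remark}
The three kinds of noise in Example \ref{ex1} act differently. Brownian noise and the jumps of $Y$ empty the well through many small steps, so they matter only down to relative sizes $\ell(u)^{-1}$ and $\ell(u)^{1-\alpha_2}$. A single upward jump of $X$ can empty it at once, so these jumps matter down to a relative size of about $1/\ln(1/u)$. Theorem \ref{T3} has no exceptional parameters. For general coefficients we do not treat the borderline case of area exactly $1$, and for general $\mu$ the two hypotheses on $\Pi_1$ are not exhaustive.
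\end{remark}

\section{Foster-Lyapunov type criteria}

The generator of $(X,Y)$ is $L=L_1+L_2$, where
\begin{align*}
L_1g&=-[a_1(x)+xh(x,y)]g_x+\tfrac12a_2(x)g_{xx}+a_3(x)\int[g(x+z,y)-g-zg_x]\mu(\dd z),\\
L_2g&=-[b_1(y)+\theta(y)\kappa(x)]g_y+\tfrac12b_2(y)g_{yy}+b_3(y)\int[g(x,y+z)-g-zg_y]\nu(\dd z).
\end{align*}
We say that a process $Z$ on $[0,\zeta)$ has \emph{drift} $\rho$ if $Z_{t\wedge\zeta_k}-\int_0^{t\wedge\zeta_k}\rho_s\dd s$ is a local martingale for every $k$. By It\^o's formula, $g(X,Y)$ has drift $Lg(X,Y)$ for all the test functions used below. All the drifts we meet are bounded on compact subintervals of $[0,\zeta)$.

The first criterion is a continuous-time form of a lemma of Robbins and Siegmund \cite{RS}.

\begin{proposition}\label{P1}
Let $Z\ge0$ have drift $\rho$ and a deterministic initial value.
\begin{itemize}
\item[\rm(i)] For every stopping time $T$, $\EE[Z_T;T<\zeta]\le Z_0+\EE\int_0^{T\wedge\zeta}\rho_t^+\dd t$.
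\item[\rm(ii)] Almost surely on $\{\int_0^\zeta\rho_t^+\dd t<\infty\}$, we have $\sup_{t<\zeta}Z_t<\infty$ and $\int_0^\zeta\rho_t^-\dd t<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) follows from localization and Fatou's lemma. For (ii), stop the process $c+Z_t-\int_0^t\rho_s\dd s$ at $\zeta_k$, or earlier if $\int_0^t\rho_s^+\dd s$ reaches $c$. The result is a nonnegative local martingale, and up to that time it dominates $Z_t+\int_0^t\rho_s^-\dd s$. Apply the maximal inequality, and let $k\to\infty$ and then $c\to\infty$.
\end{proof}

Put $A_t:=\int_0^t[G_1(X_s)+h(X_s,Y_s)]\dd s$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[\rm(i)] $\PP\{\sup_tX_t>c\}\le X_0/c$, $\PP\{\sup_tY_t>c\}\le Y_0/c$, and
\[\PP\{X_t>16X_0\e^{-A_t/2}\text{ for some }t<\zeta\}\le1/4.\]
\item[\rm(ii)] Almost surely $\inf_{t<\zeta}X_t\e^{2A_t}>0$, $\zeta=\tau_0$, and $Y_t\to0$ as $t\uparrow\tau_0$. On $\{\tau_0=\infty\}$ we also have $X_t\to0$ and $A_t\to\infty$.
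\end{itemize}
\end{lemma}

\begin{proof}
Comparing power series gives
\begin{equation}\label{series}
\e^{\lambda j}-1-\lambda j\le\lambda^2(\e^j-1-j),\qquad|\lambda|\le1,\ j\ge0.
\end{equation}
It follows that
\begin{equation}\label{powers}
Lx^\lambda\le(\lambda^2-\lambda)(G_1+h)x^\lambda\quad(|\lambda|\le1),\qquad
Ly^\lambda\le(\lambda^2-\lambda)G_2y^\lambda\quad(0\le\lambda\le1).
\end{equation}
So $X$, $Y$, $X^{1/2}\e^{A/4}$, $X^{-1}\e^{-2A}$ and $Y_t^{1/2}\exp\{\frac14\int_0^tG_2(Y_s)\dd s\}$ have nonpositive drifts. Being nonnegative, they satisfy the maximal inequality and have finite limits as $t\uparrow\zeta$. This gives (i) and the first claim in (ii).

If $\zeta<\infty$, then $A_\zeta<\infty$ by (C1) and (C2). Hence $X$ stays away from $0$, and so $Y_{\zeta-}=0$. Now let $\zeta=\infty$. If $X$ had a positive limit, (C3) would give $A_t\to\infty$, and $X^{1/2}\e^{A/4}$ would be unbounded. Thus $X_t\to0$, which in turn forces $A_t\to\infty$. The same argument shows that $Y_t\to0$.
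\end{proof}

The next lemma is a form of irreducibility; compare \cite[Section 2]{XYZ}.

\begin{lemma}\label{access}
Let $0<y_2<Y_0/2$ and $\epsilon>0$. With positive probability there is $t<\tau_0$ such that $X_t\le\epsilon$ and $Y_t=y_2$.
\end{lemma}

\begin{proof}
We may assume that $\epsilon<X_0$. Put $y_1:=Y_0/2$ and $M:=2X_0$. Choose a nondecreasing $C^2$ function $g_2$ that equals $((y-y_1)^+)^3$ for $y\le Y_0$ and is constant for $y\ge2Y_0$.

Let $x\le M$. As $y\downarrow y_1$, the jump integral in $L_2g_2$ tends to $\int g_2(y_1+z)\nu(\dd z)>0$. So for small $d=y-y_1>0$, (C3) gives
\[L_2g_2\ge-Cd^2+3d\,b_2(y)+c\,b_3(y)\ge0.\]
For the remaining $y>y_1$, the function $L_2g_2$ is bounded and $g_2$ is bounded away from $0$. Hence $L_2g_2\ge-C_0g_2$ for all $y>y_1$, with some constant $C_0$.

The function $g_1(x):=((M-x)^+)^n$, $n\ge3$, is convex and nonincreasing. For $x<M$,
\[
\frac{L_1g_1}{g_1}\ge\frac{n(n-1)}{2M^2}a_2(x)+a_3(x)\int(nz/M-1)^+\mu(\dd z).
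\]
By (C3) this exceeds $C_0$ on $[\epsilon/2,M)$ when $n$ is large. Therefore $g_1(X)g_2(Y)$ is a bounded submartingale until $(X,Y)$ leaves $(\epsilon/2,M)\times(y_1,\infty)$, which happens before $\tau_0$. Its initial value is positive. So with positive probability the exit point satisfies $X\le\epsilon/2$ and $Y>y_1$.

From such a point, $X$ never exceeds $\epsilon$ with probability at least $1/2$. Moreover $Y$ hits $y_2$, because it tends to $0$ and has no negative jumps.
\end{proof}

Put $V_t:=\ln Y_t-\beta\ln X_t$. Given $v_0\in\R$ and $y_*>0$, define
\begin{equation}\label{T}
T:=\tau_0\wedge\inf\{t:\ V_t\le v_0\ \text{ or }\ Y_t>y_*\ \text{ or }\ X_t>16X_0\e^{-A_t/2}\}.
\end{equation}

\begin{proposition}\label{P2}
Suppose that for every sufficiently small $y>0$ there is $\epsilon>0$ with the following property. Whenever $Y_0=y$ and $X_0\le\epsilon$, there is a process $Z\ge0$ with drift $\rho$ such that $Z_t\ge1$ when $V_t\le v_0$, and
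\[Z_0+\int_0^T\rho_t^+\dd t\le1/4\qquad\text{almost surely}.\]
Then $\PP\{\tau_0<\infty\}<1$ for every initial point.
\end{proposition}

\begin{proof}
Start from such a point with $y\le y_*/4$. On $\{\tau_0<\infty\}$ we have $V_t\to-\infty$ as $t\uparrow\tau_0$, so $T<\tau_0$. Proposition \ref{P1}(i) gives $\PP\{T<\tau_0,V_T\le v_0\}\le1/4$. By Lemma \ref{basic}(i), each of the other two causes of stopping has probability at most $1/4$. Thus $\PP\{\tau_0=\infty\}\ge1/4$. Lemma \ref{access} and the strong Markov property extend the conclusion to all initial points.
\end{proof}

\section{Proofs of the main results}

Throughout, $v=\ln y-\beta\ln x$, so that
\[y^q=x^m\e^{qv},\qquad x^\kappa y^{-\gamma}=x^m\e^{-\gamma v}.\]
We write $\omega(v):=\e^{qv}+\e^{-\gamma v}$ and $S_t:=\int_0^tX_s^m\dd s$. The letters $c,C$ denote positive constants that may change from line to line. For a function $F$ of $v$,
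\begin{equation}\label{L}
LF=DF'(v)+Q_1F+Q_2F,
\end{equation}
where
\begin{align*}
D&:=\beta G_1(x)+\beta h(x,y)-G_2(y)-\kappa(x)\theta(y)/y,\\
Q_1F&:=\beta^2\Sigma_1(x)F''(v)+\int[F(v-\beta j)-F(v)+\beta jF'(v)]\Pi_1(x,\dd j),\\
Q_2F&:=\Sigma_2(y)F''(v)+\int[F(v+j)-F(v)-jF'(v)]\Pi_2(y,\dd j).
\end{align*}
A process $\Phi(S_t,V_t)$ has drift $X^m\partial_s\Phi+L\Phi$. Since $j^2/2\le\e^j-1-j$, we have
\begin{equation}\label{crude}
|Q_1F|\le\beta^2\|F''\|_\infty N_1(x),\qquad|Q_2F|\le\|F''\|_\infty N_2(y).
\end{equation}

We also note that $(\e^{-\lambda j}-1+\lambda j)/\lambda=\int_0^j(1-\e^{-\lambda t})\dd t$ is nondecreasing and concave in $\lambda\ge0$. Therefore
\begin{equation}\label{scale}
\Psi(u,\lambda)\le\Psi(u,k\lambda)\le k\Psi(u,\lambda),\qquad k\ge1.
\end{equation}
So each of $\underline\psi,\overline\psi$ is either identically infinite, or finite, continuous and nondecreasing. By \eqref{scale}, the one-sided asymptotic bounds that define them hold uniformly for $\lambda$ in compact subsets of $(0,\infty)$.

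\subsection{Preliminary results}

In the first two lemmas we assume that
\begin{equation}\label{noise}
N_1(x)\le Cx^m,\qquad N_2(y)\le Cy^q\qquad\text{for small }x,y.
\end{equation}

\begin{lemma}\label{LF}
Assume \eqref{noise}. Let $F\in C^2(\R)$ be nondecreasing, with $F''$ bounded. Suppose that $F(w)=\e^{\gamma w}$ for $w\le-1$, that $F'>0$ on $[-1,1]$, that $F$ is concave on $[0,\infty)$, and that $wF'(w)=o(F(w))$ as $w\to\infty$. Put $F_K(v):=F(v+K)$. Then there is $C_1$ such that, for all $K\ge0$ and small $x,y$,
\[
Q_1F_K+Q_2F_K\le C_1x^m\e^{-\gamma(v+K)}F_K'(v).
\]
\end{lemma}

\begin{proof}
Let $w=v+K$. If $w\le1$, then $\e^{-\gamma w}F'(w)\ge c$ and $N_2(y)\le Cx^m$, so the bound follows from \eqref{crude}.

Let $w>1$. By concavity, $Q_2F_K\le0$ and $F''(w)\le0$. The quantity $F(w-d)-F(w)+dF'(w)$ is nonpositive for $0\le d\le w$, and is at most $F(0)-F(w)+dF'(w)$ for $d>w$. So it is at most $dF'(w)1_{\{d>d(w)\}}$, where
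\[d(w):=\frac{F(w)-F(0)}{F'(w)}\in[w,\infty].\]
Since $j\le C\e^{-j/2}(\e^j-1-j)$ for $j\ge1/\beta$, we obtain
\[Q_1F_K\le CF'(w)\e^{-d(w)/(2\beta)}N_1(x).\]
Finally $d(w)/w\to\infty$, so $\e^{-d(w)/(2\beta)}\le C\e^{-\gamma w}$.
\end{proof}

For $q>0$ put $\delta_0:=(q\wedge\gamma)/2$. Call $\phi\in C^2(\R)$ \emph{admissible} if $\phi'>0$, $\phi(-\infty)=0$, and $\phi'(v)$ is a constant multiple of $\e^{-\delta_0|v|}$ for large $|v|$. Such a function is bounded.

\begin{lemma}\label{Lphi}
Let $q>0$ and assume \eqref{noise}. Suppose that
\begin{equation}\label{Dup}
D\le x^m[f(v)+o(1)\omega(v)]\qquad\text{as }x,y\to0,\text{ uniformly in }v,
\end{equation}
where $f$ is continuous and $f/\omega$ has a negative limit at $-\infty$. At $+\infty$, suppose that either $f/\omega$ has a negative limit, or $f/\omega\to0$ and $\Psi(y,\delta_0)\ge cy^q$ for small $y$. Then for each admissible $\phi$ there is a compact interval $J$ such that, for small $x,y$,
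\begin{equation}\label{occ}
L\phi\le x^m(C1_J(v)-1).
\end{equation}
Moreover, $L\e^{-n\phi}\ge nx^m\e^{-n\phi(v)}$ for all $n>0$, $v\notin J$ and small $x,y$.
\end{lemma}

\begin{proof}
By \eqref{crude}, $Q_1\phi\le Cx^m$. For $v$ above some level, direct computation gives $Q_2\phi=-\phi'(v)\Psi(y,\delta_0)\le0$. Below that level, $Q_2\phi\le Cx^m$. Hence $x^{-m}L\phi$ is bounded above for $v$ in compact sets, and is at most $C-c\phi'(v)\omega(v)$ for large $|v|$. Since $\phi'\omega\to\infty$ as $|v|\to\infty$, this proves \eqref{occ}. The last claim follows because convexity of the exponential gives $L\e^{-n\phi}\ge-n\e^{-n\phi}L\phi$.
\end{proof}

Inside $J$ we need sharper estimates.

\begin{lemma}\label{Lexp}
Let $\phi\in C^2(\R)$ with $\phi'>0$ and $\phi',\phi''$ bounded, and let $J$ be a compact interval. Write $g=\e^{-n\phi}$ and $\lambda=\phi'(v)$. There is $c>0$ such that, as $n\to\infty$, uniformly over all $x,y$ with $v\in J$,
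\begin{align}
Q_1g&\ge n\lambda g(v)\Big[(1-o(1))\beta^2n\lambda\Sigma_1(x)+cn\int_{(0,1]}j^2\Pi_1(x,\dd j)-o(1)N_1(x)\Big],\label{Q1}\\
Q_2g&\ge(1-o(1))\,n\lambda g(v)\Psi(y,n\lambda).\label{Q2}
\end{align}
If $\inf\phi'>0$, then also, uniformly over all $x,y$,
\begin{equation}\label{Q2up}
Q_2g\le(1+o(1))\,n\lambda g(v)\Psi(y,n\lambda).
\end{equation}
\end{lemma}

\begin{proof}
The diffusion terms have the stated form because $g''=(n^2\lambda^2-n\phi'')g$. We turn to the jump terms.

Let $\mathcal E(t):=\e^{-t}-1+t$. This function is increasing on $[0,\infty)$ and satisfies $t^2\e^{-t}\le2\mathcal E(t)$. Put $\Delta:=\phi(v+j)-\phi(v)$, so that $|\Delta-\lambda j|\le Cj^2$. The integrand in $Q_2g$ is $g(v)$ times
\[\mathcal E(n\lambda j)+\big(\e^{-n\Delta}-\e^{-n\lambda j}\big).\]
The difference in brackets is at least $-Cnj^2\e^{-n\lambda j}\ge-2C(n\lambda^2)^{-1}\mathcal E(n\lambda j)$, which gives \eqref{Q2}. If $\lambda_0:=\inf\phi'>0$, the difference is at most $Cnj^2\e^{-n\lambda_0j}\le2C(n\lambda_0^2)^{-1}\mathcal E(n\lambda j)$, which gives \eqref{Q2up}.

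For $Q_1g$, put $\Delta:=\phi(v)-\phi(v-\beta j)$. For $v\in J$ we have $\Delta\ge c(j\wedge1)$ and $\Delta\ge\lambda\beta j-Cj^2$. The integrand is $g(v)$ times $\e^{n\Delta}-1-n\lambda\beta j$. Let $n$ be large.
\begin{itemize}
\item For $j\le1$, this factor is at least $n(\Delta-\lambda\beta j)+n^2\Delta^2/2\ge cn^2j^2$.
\item For $1<j\le n$, it is at least $\e^{cn}-1-Cn^2\ge0$.
\item For $j>n$, it is at least $-n\lambda\beta j$, and $\int_{(n,\infty)}j\,\Pi_1(x,\dd j)\le o(1)N_1(x)$.
\end{itemize}
Together these give \eqref{Q1}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Condition \ref{cond}(i) implies \eqref{noise} and \eqref{Dup}, with $m=p$ and with $f/\omega$ having negative limits at $\pm\infty$. So Lemma \ref{Lphi} applies.

We argue on the event $\{\tau_0=\infty\}$ and show that it is null. On this event $X_t,Y_t\to0$, so estimates valid for small $x,y$ hold for all large $t$. In particular $A_t\le2aS_t+C$ with a random $C$. Lemma \ref{basic}(ii) then gives
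\begin{equation}\label{clock}
S_t\to\infty,\qquad\ln(1/X_t)\le5aS_t\quad\text{for large }t.
\end{equation}

\medskip\noindent{\it Proof under (a).}
Write $H(v,\lambda):=\beta^2\underline\sigma\lambda+\e^{qv}\underline\psi(\lambda)$. The set $\mathcal R(\underline\sigma,\underline\psi)$ is the region under the graph of a function that is upper semicontinuous, bounded and compactly supported, and whose integral is less than $1$. Approximating this function from above, we find an admissible $\phi$ with
\[
\phi(\infty)<1,\qquad H(v,\phi'(v))>f(v)\quad\text{for all }v.
\]
Let $J$ be as in Lemma \ref{Lphi}, and put
\[n_t:=\ln(\e+S_t),\qquad g_t:=\exp\{-n_t\phi(V_t)\}\in[(\e+S_t)^{-1},1].\]
The dependence on $S_t$ contributes at least $-X_t^pg_t$ to the drift of $g_t$.

For large $t$ with $V_t\notin J$, the rest of the drift is at least $n_tX_t^pg_t$, by Lemma \ref{Lphi}. For large $t$ with $V_t\in J$, \eqref{clock} gives $n_t\ge\ell(X_t)-C$ and $n_t\ge\ell(Y_t)-C$. By \eqref{scale}, \eqref{Dup}, \eqref{Q1} and \eqref{Q2}, the rest of the drift is then at least
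\[
n_t\phi'(V_t)g_tX_t^p\big[H(V_t,\phi'(V_t))-f(V_t)-o(1)\big]\ge cn_tX_t^pg_t.
\]
If $H\equiv\infty$, the bracket is to be read as a quantity that tends to infinity.

Since $n_t\to\infty$, the drift of $g_t$ is eventually at least $X_t^pg_t\ge X_t^p/(\e+S_t)$. Proposition \ref{P1}(ii), applied to $1-g_t$, yields $\int_0^\infty(\e+S_t)^{-1}\dd S_t<\infty$. This contradicts \eqref{clock}. \qed

\medskip\noindent{\it Proof under (b).}
Fix an admissible $\phi$ and the corresponding interval $J$. Take $F$ as in Lemma \ref{LF} and constant on $[2,\infty)$. By \eqref{Dup} and Lemma \ref{LF}, we can fix $K$ so large that $J\subset[2-K,\infty)$ and $LF_K\le0$ for $v\le2-K$ and small $x,y$. For $v\ge2-K$,
\[
LF_K=\int[F_K(v-\beta j)-F(2)]\Pi_1(x,\dd j)\le0.
\]
Put $k:=(\max J+K)/\beta$. If $v\in J$, the last integral is at most $-[F(2)-F(0)]\Pi_1(x,(k,\infty))$. Thus $LF_K\le-cx^p\varepsilon(x)1_J(v)$ for small $x,y$, where $\varepsilon$ is the function given by (b) for this $k$.

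Put $\xi(s):=\int_s^{s+1}\varepsilon(\e^{-5au})\dd u$. This function is nonincreasing and Lipschitz, and $\int_0^\infty\xi(s)\dd s=\infty$. By \eqref{clock}, $\xi(S_t)\le\varepsilon(X_t)$ for large $t$. So Proposition \ref{P1}(ii), applied to $F_K(V)$, gives
\begin{equation}\label{inJ}
\int_0^\infty\xi(S_t)1_J(V_t)\,\dd S_t<\infty.
\end{equation}
By \eqref{occ}, the nonnegative process $\xi(S_t)\phi(V_t)$ eventually has drift at most $X_t^p\xi(S_t)(C1_J(V_t)-1)$. Proposition \ref{P1}(ii) and \eqref{inJ} now give $\int_0^\infty\xi(S_t)\dd S_t<\infty$. This contradicts \eqref{clock}. \qed

\subsection{Proof of Theorem \ref{T2}}

We verify the hypothesis of Proposition \ref{P2}.

\medskip\noindent{\bf Step 1: the test function.}
Write $H(v,\lambda):=\beta^2\overline\sigma\lambda+\e^{qv}\overline\psi(\lambda)$. It is finite because the region is not empty. For each $\lambda$, the function $f-H(\cdot,\lambda)$ is strictly concave. So it has at most two zeros, and the open set $\{H<f\}$ still has area greater than $1$. The horizontal sections of this set are nested intervals. Hence it is the region under the graph of a lower semicontinuous function that is positive exactly on an open interval.

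Approximating this function from below, we find $v_0<v_1$ and a smooth $\phi$ with
\[
\phi(v_0)=0,\qquad\phi(v_1)>1,\qquad H(v,\phi'(v))<f(v)\quad\text{on }[v_0,v_1].
\]
We extend $\phi$ to $\R$ so that $\phi'$ lies between two positive constants and $\phi''$ is bounded. Let $\chi$ be smooth and nondecreasing, with $\chi(u)=u$ for $u\le1$ and $\chi(u)\le u\wedge2$ for all $u$. Put
\[
s_0:=\ln(1/X_0),\qquad n_t:=\ln(s_0+S_t),\qquad Z_t:=\chi\big(\e^{-n_t\phi(V_t)}\big).
\]
Then $Z_t\ge1$ when $V_t\le v_0$.

Fix $y_*$ so small that $G_2(y)\le2by^q$ and $\theta(y)\le2\eta y^\theta$ for $y\le y_*$. Fix $Y_0<y_*$ and let $X_0\to0$. Then $Z_0\to0$. Below, $o(1)$ refers to this limit and is uniform in $t<T$, where $T$ is given by \eqref{T}.

\medskip\noindent{\bf Step 2: the drift.}
Let $t<T$, and write $x,y,v,n$ for the current values and $g=\e^{-n\phi}$. Since $A_t\ge aS_t/2$, the definition of $T$ gives
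\begin{equation}\label{xlow}
\ln(1/x)\ge c_1(s_0+S_t)=c_1\e^n
\end{equation}
for a constant $c_1>0$. So $n\le(1+o(1))\ell(x)$, and also $n\le(1+o(1))\ell(y)$ if $v\le v_1$. By monotonicity, $\frac12\varepsilon(x)\ln(1/x)\le\int_x^{\sqrt x}\varepsilon(u)u^{-1}\dd u\le C$. Hence $\varepsilon(x)\le C\e^{-n}$.

Since $v>v_0$, the functions $\chi\circ g$ and $g$ agree near $v$ and to the right of $v$. For the same reason, the dependence on $S_t$ contributes a nonpositive amount to the drift of $Z$.

Put $j_0:=1\wedge(2\beta\sup\phi')^{-1}$. On $[v-\beta j_0,v]$ we have $|g''|\le Cn^2\e^{n/2}g(v)$. As $\chi\circ g\le g$, the jumps $j\le j_0$ contribute to $Q_1(\chi\circ g)$ at most
\[Cn^2\e^{n/2}g(v)x^p\varepsilon(x)=o(1)x^pg(v).\]
For $j>j_0$ the integrand is at most $2$, because $g'<0$. These jumps therefore contribute at most $Cx^p\varepsilon(x)$.

Suppose that $v\le v_1$. Condition \ref{cond}(ii) gives $D\ge x^p(f(v)-o(1))$. Using \eqref{scale} and \eqref{Q2up}, we bound the drift of $Z$ by
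\[
\rho_t\le n\phi'(v)g(v)x^p\big[H(v,\phi'(v))-f(v)+o(1)\big]+Cx^p\varepsilon(x)\le Cx^p\varepsilon(x).
\]

Suppose that $v>v_1$. Then $-D\le Cx^p\e^{qv}$, $\Sigma_1(x)\le Cx^p$ and $\Psi(y,n\phi'(v))\le Cnx^p\e^{qv}$. Also $\e^{qv}g(v)\le C\e^{-n\phi(v_1)}$ as soon as $n\inf\phi'\ge q$. Hence
\[
\rho_t\le Cx^pn^2\e^{-n\phi(v_1)}+Cx^p\varepsilon(x).
\]

\medskip\noindent{\bf Step 3: conclusion.}
Substituting $s=s_0+S_t$ and using \eqref{xlow}, we get
\[
\int_0^T\rho_t^+\dd t\le C\int_{s_0}^\infty\big[s^{-\phi(v_1)}\ln^2s+\varepsilon(\e^{-c_1s})\big]\dd s.
\]
The integral converges because $\phi(v_1)>1$ and $\int_0^1\varepsilon(u)u^{-1}\dd u<\infty$. So it tends to $0$ as $X_0\to0$, and Proposition \ref{P2} applies. \qed

\subsection{Proof of Theorem \ref{T3}}

We first compare $D$ with $f$. If $\eta_1>0$, then
\[h(x,y)=\eta_1x^r\e^{\kappa_1v}\le\eta_1(x^\beta\vee y)^{r/\beta}.\]
Suppose that $p\wedge r\ge m$. Then each term of $D$ that does not appear in $x^mf(v)$ is $O((x^\beta\vee y)^{q+\delta})$ for some $\delta\in(0,1)$. That is, for $x,y\le1$,
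\begin{equation}\label{err}
|D-x^mf(v)|\le Cy^{q+\delta}+Cx^{m+\beta\delta}1_{\{v\le0\}}.
\end{equation}

\noindent{\it Sufficiency of (a)--(d).}
We use a test function from \cite{XYZ}. For $0<\lambda\le1\wedge(2\beta)^{-1}$, \eqref{series} gives $L\e^{-\lambda v}\le\lambda\e^{-\lambda v}\Theta$, where
\[
\Theta:=-\beta(1-\lambda\beta)G_1(x)-\beta h(x,y)+G_2(y)+\lambda N_2(y)+\eta x^m\e^{-\gamma v}.
\]
We claim that, for suitable $\lambda$, $v_0\ge0$ and $\delta_1\in(0,1)$,
\begin{equation}\label{claim}
L\e^{-\lambda v}\le Cy^{q+\delta_1}\qquad\text{for }v\ge v_0\text{ and small }x,y.
\end{equation}

In case (a), choose $p_0\in(p\wedge r,m)$. For $v\ge0$ we have $\Theta\le-cx^{p_0}+Cy^q$. If the right side is positive, then $\e^{-v}=x^\beta/y\le Cy^{m/p_0-1}$, and \eqref{claim} follows.

In case (b), $\Theta\le-\beta(1-\lambda\beta)a+(1+\lambda)G_2(y)+\eta\e^{-\gamma v}$. In case (c),
\[y^{-q}\Theta\le-\beta\eta_1+(1+\lambda)y^{-q}G_2(y)+\eta\e^{-(q+\gamma)v}.\]
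Both bounds are negative if $\lambda$ and $y$ are small and $v$ is large.

In case (d), $-\beta h+G_2+\lambda N_2=O(y^{q+\delta_1})$ for some $\delta_1\in(0,1)$, because $\beta\eta_1=b$ and $q'>q$. The remaining terms of $\Theta$ add up to at most $x^m(\eta\e^{-\gamma v}-\beta a/2)$, which is negative for large $v$. This proves \eqref{claim}.

By \eqref{powers}, $Ly^{\delta_1}\le-cy^{q+\delta_1}$. So if $C'$ is large and $y_*,X_0$ are small, the process $Z:=\e^{-\lambda(V-v_0)}+C'Y^{\delta_1}$ has nonpositive drift before $T$. We have $Z_0\le1/4$ if $Y_0$ is small and then $X_0$ is small. Proposition \ref{P2} applies. \qed

\medskip\noindent{\it Sufficiency of (e).}
If $f$ takes a positive value, choose $v_0$ with $f(v_0)>0$. Otherwise choose $v_0$ with $f(v_0)=0$, and note that then $f'(v_0)=0$. In both cases there is $C_0\ge1$ such that
\[f(v)\ge-C_0(v-v_0)^2\qquad\text{on }[v_0,v_0+1].\]
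Let $c_0:=1/(4C_0)$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
\[
R_t:=(1+S_t)(V_t-v_0)/c_0,\qquad Z_t:=\chi(R_t).
\]
The drift of $Z$ is
\[
\rho=\chi'(R)\Big[\frac{(1+S)D}{c_0}+\frac{X^mR}{1+S}\Big]+Q_1+Q_2,
\]
where the $Q_i$ act on the function $v\mapsto\chi((1+S)(v-v_0)/c_0)$.

Take $y_*=1$, $X_0\le1/16$ and $t<T$. If $1\le R\le2$, then $0<V-v_0\le2c_0/(1+S)\le1$. Hence $(1+S)f(V)/c_0\ge-1/(1+S)$. By \eqref{err}, the bracket is then at least $-C(1+S)X^{m+\beta\delta}$. For all other $R$ we have $\chi'(R)=0$.

By \eqref{crude}, $Q_1\le C(1+S)^2X^{p'}$. The term $Q_2$ vanishes for $R\ge2$, and otherwise it is at most $C(1+S)^2X^{\beta q'}$. Since $p'>m$ and $\beta q'>m$, there is $\delta_2>0$ such that
\[\rho\le C(1+S)^2X^{m+\delta_2}.\]

Because $p\wedge r=m$, we have $G_1+h\ge cx^m$ for $v\ge v_0$. So $X_t\le16X_0\e^{-cS_t}$ before $T$, and
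\[
\int_0^T\rho_t^+\dd t\le CX_0^{\delta_2}\int_0^\infty(1+s)^2\e^{-c\delta_2s}\dd s.
\]
For fixed $Y_0$ and small $X_0$, this is less than $1/4$ and $Z_0=0$. Proposition \ref{P2} applies. \qed

\medskip\noindent{\it Necessity.}
Suppose that none of (a)--(e) holds. Then $p\wedge r\ge m$, so \eqref{noise} and \eqref{err} are in force. Also $r>0$, and $r=m$ forces $\kappa_1\le q$, with equality only if $\theta_1=1$. Therefore
\[
f_\infty:=\lim_{v\to\infty}\e^{-qv}f(v)=
\begin{cases}\beta a1_{\{p=0\}}-b,&q=0,\\ \beta\eta_11_{\{\theta_1=1,\,\kappa_1=q\}}-b,&q>0.\end{cases}
\]
Since (b) and (c) fail, $f_\infty\le0$. If $f_\infty=0$, then
\begin{equation}\label{deg}
f(v)=\beta a1_{\{p=m>0\}}-\eta\e^{-\gamma v}.
\end{equation}
In all cases $f$ is bounded above. We again argue on the event $\{\tau_0=\infty\}$.

\medskip\noindent{\bf Step 1: $S_\infty=\infty$.}
By \eqref{powers} and Proposition \ref{P1}(ii), $\int_0^\infty Y_t^{q+\delta}\dd t<\infty$. Take $F$ as in Lemma \ref{LF}, with $F'(w)$ proportional to $1/w$ for $w\ge2$. Then $F(\infty)=\infty$, and both $F'(w)$ and $\e^{-\gamma w}F'(w)$ are bounded. By \eqref{err} and Lemma \ref{LF}, for small $x,y$,
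\begin{equation}\label{LFK}
LF_K\le x^mF_K'(v)\big[f(v)+(C_1\e^{-\gamma K}+Cx^{\beta\delta})\e^{-\gamma v}\big]+Cy^{q+\delta}.
\end{equation}
In particular $LF\le Cx^m+Cy^{q+\delta}$. If $S_\infty<\infty$, Proposition \ref{P1}(ii) shows that $V$ is bounded above. Then $G_1(X_t)+h(X_t,Y_t)\le CX_t^m$ with a random $C$, so $A_\infty<\infty$. This contradicts Lemma \ref{basic}(ii).

\medskip\noindent{\bf Step 2: the case $f<0$ on $\R$.}
The function $\e^{\gamma v}f(v)$ tends to $-\eta$ as $v\to-\infty$. If $f_\infty<0$, it tends to $-\infty$ as $v\to\infty$. If $f_\infty=0$, it equals $-\eta$ by \eqref{deg}. So $f(v)\le-c\e^{-\gamma v}$ for all $v$. For large $K$ and small $x,y$, \eqref{LFK} now gives
\[LF_K\le-cx^m\e^{-\gamma v}F_K'(v)+Cy^{q+\delta}.\]
By Proposition \ref{P1}(ii), $V$ is bounded above and $\int_0^\infty\e^{-\gamma V_t}F_K'(V_t)\dd S_t<\infty$. The integrand is bounded away from $0$ when $V$ is bounded above. Thus $S_\infty<\infty$, contrary to Step 1.

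\medskip\noindent{\bf Step 3: the case $f(v)\ge0$ for some $v$.}
Here $q>0$, since otherwise $f<f_\infty\le0$. Also $p\wedge r=m$, since otherwise $f<0$. As (e) fails, we have $p'=m$ or $q'=q$.

If $f_\infty=0$, then $p=m$ by \eqref{deg}, and the failure of (d) gives $q'=q$. In that case $\Psi(y,\delta_0)\ge cy^q$ by \eqref{Psi}. Moreover \eqref{err} implies \eqref{Dup}. So Lemma \ref{Lphi} applies whether $f_\infty<0$ or $f_\infty=0$.

Fix an admissible $\phi$ and the corresponding interval $J$, and let $g=\e^{-n\phi}$. For $v\in J$ and small $x,y$ we have $D\le Cx^m$. If $p'=m$, then
\[\Sigma_1(x)+\int_{(0,1]}j^2\Pi_1(x,\dd j)\ge cx^m.\]
If $q'=q$, then \eqref{Psi} gives $\Psi(y,n\phi'(v))\ge cn^{\alpha_2-1}x^m$ for large $n$. In either case Lemma \ref{Lexp} yields, for large $n$,
\[
Lg\ge n\phi'(v)g(v)x^m(cn^{\alpha_2-1}-C),\qquad v\in J.
\]
Fix $n$ so large that the last factor is positive. Off $J$, Lemma \ref{Lphi} gives $Lg\ge nx^mg$. Since $g\ge\e^{-n\phi(\infty)}$, we conclude that $Lg\ge cx^m$ for all small $x,y$. Proposition \ref{P1}(ii), applied to $1-g(V)$, gives $S_\infty<\infty$, again contrary to Step 1.

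Hence $\PP\{\tau_0=\infty\}=0$ in both cases. \qed

\end{document}
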